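\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title[Cubic and biquadratic theta series]{A short proof of Ghidelli's theorem on cubic and biquadratic theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q\geq 2$ be an integer and let $\ell\in\{3,4\}$. Ghidelli proved that $\sum_{n\geq 0}q^{-n^\ell}$ is not an algebraic number of degree at most $\ell$, using two companion papers on Waring's problem. We give a short proof that treats both exponents together. Its only outside ingredients are the basic properties of Gauss sums and Dirichlet's theorem on primes in progressions.
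\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the number
\[
\theta_\ell(q)=\sum_{n=0}^\infty \frac1{q^{n^\ell}},
\]
where $\ell\in\{3,4\}$ and $q\geq2$ is an integer. It is expected to be transcendental. We give a new proof of the following step in that direction, due to Ghidelli \cite[Theorem 1.1]{theta}.

\begin{theorem}\label{thm:main}
For $\ell\in\{3,4\}$ and every integer $q\geq2$, the number $\theta_\ell(q)$ is either transcendental or algebraic of degree at least $\ell+1$.
\end{theorem}

An equation of degree $\ell$ for $\theta_\ell(q)$ gives a series in $1/q$ with integer coefficients and sum zero. We count the vanishing partial sums of this series in two ways. A positivity argument shows that their indices have density zero. On the other hand, a partial sum must vanish whenever the corresponding tail is small, and an average over a suitable arithmetic progression shows that small tails have positive upper density.

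\subsection{Notation}
We write $\N=\{0,1,\dots\}$, and we fix $\ell$ and $q$ as in Theorem~\ref{thm:main}. The upper density of $X\subseteq\N$ is $\limsup_{N\to\infty}\#(X\cap[1,N])/N$. For $0\leq s\leq\ell$, let $r_s(n)$ be the number of $x\in\N^s$ with $x_1^\ell+\dots+x_s^\ell=n$. In particular $r_0(0)=1$ and $r_0(n)=0$ for $n>0$. Then
\begin{equation}\label{eq:r}
\theta_\ell(q)^s=\sum_{n\geq0}r_s(n)q^{-n},\qquad 0\leq r_s(n)\leq r_\ell(n)\leq (n+1)^\ell,
\end{equation}
where the middle inequality comes from padding a representation with zeros.

\section{Remarks on the method and on earlier work}

A theorem of Erd\H{o}s \cite{erdos} on sparse series implies that $\theta_\ell(q)$ is not algebraic of degree less than $\ell$. His method was rediscovered by Bailey, Borwein, Crandall and Pomerance \cite{bbcp}, and it has recently been refined by Kaneko, Suzuki and Tachiya \cite{kst}. Bradshaw \cite{bradshaw} reached the same bound with nested gaps. To exclude degree $\ell$, Erd\H{o}s's criterion would need the sums of $\ell$ perfect $\ell$-th powers to have density zero, and this is believed to be false.

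Ghidelli \cite{theta} overcomes the obstacle by placing two gaps between sums of $\ell$ powers inside one gap between sums of $\ell-1$ powers. The gaps come from \cite{gaps}, a study of general diagonal forms by means of Hecke characters and Chebotarev's theorem. Each gap must be followed by coefficients of controlled size, and the two gaps must be separated by a sum of $\ell$ powers. For $\ell=4$ this separation rests on a circle method theorem proved in \cite{circle}.

Our proof differs in three ways.
\begin{enumerate}
\item No theorem on sums of powers in short intervals is needed. Lemma~\ref{lem:zeros} uses only the numbers $b+x^\ell$, where $b$ is a sum of $\ell-1$ powers. This removes the circle method.
\item We average the whole tail at once (Lemma~\ref{lem:average}). There are no gaps to construct or pair off, no pointwise tail bounds, and no growth rates to balance.
\item A single computation with a form in four variables (Lemma~\ref{lem:gauss}) supplies the local information for both exponents.
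\end{enumerate}

Several of the underlying ideas are borrowed. The use of the translates $b+x^\ell$ is the interlacing idea of \cite{erdos,bbcp,kst}. Here it is arranged to give nonvanishing at almost all indices, which is necessary because our progression is thin. The plan of assigning a set of primes to each of several consecutive integers, and then counting in a residue class, is that of \cite[Section 2]{gaps}. The case $\ell=4$ of Lemma~\ref{lem:gauss} is a classical computation, which is also contained in \cite[Sections 3 and 4]{gaps}. Finally, Ghidelli's thesis \cite{thesis} gives a more elementary construction of gaps between sums of three cubes, based on their bias towards cubic residues. Our auxiliary fourth variable is a way of averaging that same bias.

\section{Vanishing partial sums and a criterion for the degree}

We begin with the positivity argument, which does not assume any algebraic relation. Given integers $\alpha_0,\dots,\alpha_\ell$ with $\alpha_\ell\neq0$, put
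\begin{equation}\label{eq:RS}
R(n)=\sum_{s=0}^\ell\alpha_s r_s(n),\qquad S(n)=\sum_{0\leq j<n}R(j)q^{-j}.
\end{equation}

\begin{lemma}\label{lem:zeros}
The set $Z=\{n\geq1: S(n)=0\}$ has density zero.
\end{lemma}

\begin{proof}
Let $B=\{n\in\N: r_{\ell-1}(n)>0\}$. Then $0\in B$, and $R(j)=\alpha_\ell r_\ell(j)$ for $j\notin B$. Given an integer $N\geq1$, cut $(0,N]$ at the points of $B$. This produces at most $(N^{1/\ell}+1)^{\ell-1}=o(N)$ intervals $(b,b']$, each with $b\in B$ and $B\cap(b,b')=\emptyset$.

If $n_1<n_2$ are elements of $Z\cap(b,b']$, then
\[
0=S(n_2)-S(n_1)=\alpha_\ell\sum_{n_1\leq j<n_2}r_\ell(j)q^{-j}.
\]
So $r_\ell$ vanishes on $[n_1,n_2)$, and this interval contains no number $b+x^\ell$ with $x\in\N$. Hence all of $Z\cap(b,b']$ lies in a single interval $(b+x^\ell,\,b+(x+1)^\ell]$ with $x^\ell<b'-b$.

For each $\eta>0$ there is $C_\eta$ such that $(x+1)^\ell-x^\ell\leq\eta x^\ell+C_\eta$ for all $x\in\N$. Therefore $\#(Z\cap(b,b'])\leq\eta(b'-b)+C_\eta$. Summing over the intervals gives $\#(Z\cap(0,N])\leq\eta N+o(N)$, and $\eta$ is arbitrary.
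\end{proof}

We measure tails by means of
\[
t(n)=\sum_{k\geq0}2^{-k}r_\ell(n+k),\qquad \cT_\e=\{n\in\N: t(n)<\e\}.
\]

\begin{proposition}\label{prop:criterion}
If $\cT_\e$ has positive upper density for every $\e>0$, then $\theta_\ell(q)$ is not algebraic of degree at most $\ell$.
\end{proposition}

\begin{proof}
Otherwise, multiplying an equation for $\theta_\ell(q)$ by a power of $\theta_\ell(q)$, we find integers $\alpha_s$ with $\alpha_\ell\neq0$ and $\sum_{s=0}^\ell\alpha_s\theta_\ell(q)^s=0$. Define $R$ and $S$ by \eqref{eq:RS}, and let $H=\sum_s|\alpha_s|$. By \eqref{eq:r} we have $\sum_jR(j)q^{-j}=0$ and $|R(j)|\leq Hr_\ell(j)$. Since $q\geq2$, it follows that
\[
|q^nS(n)|=\Bigl|\sum_{k\geq0}R(n+k)q^{-k}\Bigr|\leq H\,t(n).
\]
But $q^nS(n)$ is an integer. So $S(n)=0$ for every $n\in\cT_{1/H}$, which contradicts Lemma~\ref{lem:zeros}.
\end{proof}

\section{Small tails from congruences}

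The next lemma turns the hypothesis of Proposition~\ref{prop:criterion} into a question about congruences. For integers $n$ and $M\geq1$, and for $k\in\N$, let
\[
\delta(n,M)=\frac{\#\{x\in(\Z/M\Z)^\ell: x_1^\ell+\dots+x_\ell^\ell\equiv n\}}{M^{\ell-1}},
\qquad w_k=\frac{(k+1)^\ell}{2^k}.
\]

\begin{lemma}\label{lem:average}
Let $m$ and $M\geq1$ be integers such that
\begin{equation}\label{eq:goal}
\sum_{k\geq0}w_k\,\delta(m+k,M)<\e.
\end{equation}
Then $\cT_{2\e}$ has upper density at least $1/(2M)$.
\end{lemma}

\begin{proof}
For an integer $L\geq1$, let $N=(LM)^\ell$ and let $A$ be the set of integers $n\in[0,N)$ with $n\equiv m\pmod M$. Thus $\#A=N/M=L^\ell M^{\ell-1}$.

If $n\in A$ and $x_1^\ell+\dots+x_\ell^\ell=n+k$, then every $x_i$ lies in $[0,(k+1)LM)$, because $n+k<(k+1)^\ell N$. This interval meets each residue class modulo $M$ in exactly $(k+1)L$ integers. Consequently
\[
\sum_{n\in A}r_\ell(n+k)\leq\bigl((k+1)L\bigr)^\ell M^{\ell-1}\delta(m+k,M)=(k+1)^\ell\,\delta(m+k,M)\,\#A.
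\]
Multiplying by $2^{-k}$ and summing over $k$, we see that the mean of $t$ on $A$ is less than $\e$. So at least half of the elements of $A$ belong to $\cT_{2\e}$. Now let $L\to\infty$.
\end{proof}

\section{The key estimate modulo a prime}

To arrange \eqref{eq:goal}, we want primes at which one residue class has too few solutions and no class has many too many. For both exponents, this happens for a form in four variables. For $c\in\Z$, let
\[
\rho_c(n,M)=\frac{\#\{x\in(\Z/M\Z)^4: x_1^\ell+x_2^\ell+x_3^\ell+cx_4^\ell\equiv n\}}{M^3}.
\]

We use the following standard facts \cite[Sections 8.1 and 8.2]{IR}. Let $p\equiv1\pmod\ell$ be prime, let $e_p(y)=e^{2\pi iy/p}$, and let $\chi$ be a character of order $\ell$ modulo $p$. The Gauss sums $G_j=\sum_{y\neq0}\chi^j(y)e_p(y)$, for $1\leq j<\ell$, satisfy
\begin{equation}\label{eq:gauss}
|G_j|=\sqrt p,\qquad G_jG_{\ell-j}=\chi^j(-1)\,p,\qquad
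\sum_{x\bmod p}e_p(ux^\ell)=\sum_{j=1}^{\ell-1}\bar\chi^j(u)G_j
\end{equation}
for every $u\not\equiv0\pmod p$.

\begin{lemma}\label{lem:gauss}
Let $p\equiv13\pmod{24}$ be prime. If $\ell=3$, let $c$ be a cubic nonresidue modulo $p$. If $\ell=4$, let $c=1$. Then
\[
\rho_c(0,p)\leq1-p^{-1}\qquad\text{and}\qquad\rho_c(n,p)\leq1+81p^{-3/2}\quad\text{for all }n\in\Z.
\]
\end{lemma}

\begin{proof}
Orthogonality of additive characters and \eqref{eq:gauss} give
\[
\rho_c(n,p)=1+\frac1{p^4}\sum_{1\leq j_1,\dots,j_4<\ell}\bar\chi^{j_4}(c)\,G_{j_1}G_{j_2}G_{j_3}G_{j_4}\sum_{u=1}^{p-1}\bar\chi^{j_1+\dots+j_4}(u)\,e_p(-nu).
\]
There are at most $81$ tuples $(j_1,\dots,j_4)$, and each product of Gauss sums has modulus $p^2$. If $p\nmid n$, the inner sum has modulus $1$ or $\sqrt p$. This proves the second bound for $p\nmid n$, and for $p\mid n$ it will follow from the first.

When $n=0$, only the tuples with $\ell\mid j_1+\dots+j_4$ contribute. Thus $\rho_c(0,p)=1+(p-1)p^{-4}\Sigma$, where the real number $\Sigma$ is the sum of $\bar\chi^{j_4}(c)G_{j_1}\cdots G_{j_4}$ over these tuples.

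If $\ell=3$, the tuples are the six permutations of $(1,1,2,2)$. Here $G_1G_2=p$ and $\chi(c)$ is a primitive cube root of unity, so
\[
\Sigma=3\bigl(\chi(c)+\bar\chi(c)\bigr)p^2=-3p^2.
\]

If $\ell=4$, they are the three constant tuples, the six permutations of $(1,1,3,3)$ and the twelve permutations of $(1,2,2,3)$. Since $p\equiv5\pmod8$, we have $\chi(-1)=-1$. Hence $G_1G_3=-p$ and $G_2^2=p$, so
\[
\Sigma=G_1^4+G_3^4+(1+6-12)p^2\leq-3p^2.
\]
In both cases $\rho_c(0,p)\leq1-3(p-1)/p^2\leq1-1/p$.
\end{proof}

\section{Proof of Theorem 1.1}

Fix $\e>0$. We shall find $m$ and $M$ that satisfy \eqref{eq:goal}.

\subsection{Choice of the modulus}
The quantities $C=\prod_p(1+81p^{-3/2})$ and $W=\sum_{k\geq0}w_k$ are finite. Choose $K\geq1$ with $C\sum_{k\geq K}w_k<\e/2$. By Dirichlet's theorem \cite[Chapter 16]{IR}, the sum of $1/p$ over the primes $p\equiv13\pmod{24}$ diverges. So there are disjoint finite sets $\cP_0,\dots,\cP_{K-1}$ of such primes with
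\[
\prod_{p\in\cP_k}\Bigl(1-\frac1p\Bigr)<\frac{\e}{2CW}\qquad(0\leq k<K).
\]
Let $M$ be the product of all the primes in these sets. By the Chinese Remainder Theorem, we can choose $a$ with $a\equiv-k\pmod p$ whenever $p\in\cP_k$, and $c$ that meets the hypothesis of Lemma~\ref{lem:gauss} for every $p\mid M$. The same theorem gives $\rho_c(n,M)=\prod_{p\mid M}\rho_c(n,p)$. By Lemma~\ref{lem:gauss}, $\rho_c(a+k,M)$ is therefore at most $C$ for all $k$, and less than $\e/(2W)$ for $0\leq k<K$. Hence
\begin{equation}\label{eq:rho}
\sum_{k\geq0}w_k\,\rho_c(a+k,M)<\e.
\end{equation}

\subsection{Choice of the residue class}
If $\ell=4$, then $\rho_c=\delta$, and \eqref{eq:goal} holds with $m=a$. If $\ell=3$, sorting the solutions by the value $y$ of $x_4$ gives
\[
\rho_c(a+k,M)=\frac1M\sum_{y=0}^{M-1}\delta(a-cy^3+k,M).
\]
So the left side of \eqref{eq:rho} is the average of the left side of \eqref{eq:goal} over the values $m=a-cy^3$. At least one of these values satisfies \eqref{eq:goal}.

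\subsection{Conclusion}
By Lemma~\ref{lem:average}, the set $\cT_{2\e}$ has positive upper density. As $\e>0$ was arbitrary, Proposition~\ref{prop:criterion} applies, and Theorem~\ref{thm:main} is proved.\qed

\section{Scope of the argument}

The proof also applies to $\sum_{n\geq0}a_nq^{-n^\ell}$ for any integers $1\leq a_n\leq D$, with $D$ fixed. Indeed, the coefficients of the $s$-th power of this series lie between $r_s(n)$ and $D^sr_s(n)$. Lemma~\ref{lem:zeros} uses only their signs and supports, and in Proposition~\ref{prop:criterion} it suffices to replace $H$ by $D^\ell H$.

Our argument is qualitative. It does not reprove the measure of linear independence that accompanies Theorem~\ref{thm:main} in \cite[Section 9]{theta}. Sections 3 and 4 are valid for every $\ell\geq2$, but for $\ell\geq5$ the local densities are too close to $1$ for an analogue of Lemma~\ref{lem:gauss}, and we make no claim about those exponents.

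\end{document}
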